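\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mods}{mod}
\newcommand{\poset}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
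\newcommand{\E}{\mathcal{E}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Generalized Hooks and Homological Invariants in Persistence Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{persistence modules, homological invariants, generalized rank invariant, exact structures, almost split sequences}

\begin{document}

\begin{abstract}
Blanchette, Br\"ustle and Hanson proved that, over a finite poset, a set of single-source spread modules or of upset modules gives a homological invariant as soon as it contains the projectives. We extend their theorem to every set of spread modules that is closed under deleting a source, and we allow the set to contain certain non-thin ``generalized hook modules''. We also show that the generalized rank invariant over a set of spreads containing the singletons is homological if and only if it is a dim-hom invariant. Over a finite distributive lattice, the full generalized rank invariant is homological if and only if the lattice is a sublattice of $\mathbb{Z}^2$. In particular it is homological on every two-parameter grid, which disproves a conjecture of the same authors. On these grids, its common refinement with the homological invariant relative to all spreads is homological as well.
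\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A filtration of a space by one parameter has a barcode, and the barcode determines its persistent homology. With several parameters, the persistent homology is a representation of a poset $\poset$ which is usually of wild type. One then works with additive \emph{invariants} in place of a classification. Two ways of building them have received much attention.

The first uses ranks. The \emph{rank invariant} \cite{CZ} of a module $M$ lists the ranks of its structure maps. The \emph{generalized rank invariant} \cite{KM}, in the form studied here, lists the rank of
$$\lim M|_Y\longrightarrow \colim M|_Y$$
for every connected convex subset, or \emph{spread}, $Y\subseteq\poset$.

The second uses resolutions. One fixes a finite set $\X$ of indecomposable modules and resolves $M$ by their direct sums. If this can always be done in finitely many steps, the alternating sum $[M]_\X$ of the terms is a \emph{homological invariant} in the sense of Blanchette, Br\"ustle and Hanson \cite{BBH}. Their first main theorem \cite[Theorem~1.2]{BBH} says that this happens when $\X$ contains the indecomposable projectives and consists either of single-source spread modules or of upset modules. Their second \cite[Theorem~1.3]{BBH} says that the single-source spreads give an invariant finer than the rank invariant. The set of all spread modules also gives a homological invariant \cite{AENY}, and its homological algebra has recently been described in detail by Aoki \cite{aoki}.

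The rank invariant arises in both ways, since it is homological relative to the \emph{hook modules} \cite{BOO}. The generalized rank invariant was expected to behave differently. According to \cite[Conjecture~7.11]{BBH}, it should not be homological relative to any $\X$ once $\poset$ contains the $2\times3$ grid. In this paper we extend the first main theorem of \cite{BBH} to a class of sets $\X$ which contains all the sets above, together with sets involving modules that are not thin. On a two-parameter grid, one of the new sets gives exactly the generalized rank invariant.

\subsection{Organization and main results}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:relative} recalls homological and dim-hom invariants and gives two tests for finite global dimension.

In Section~\ref{sec:hooks} we attach three modules $H^0_Y,H^1_Y,H^2_Y$ to each spread $Y$. Their indecomposable summands are the \emph{generalized hooks} of $Y$. We also single out the \emph{admissible} spreads (Definition~\ref{def:admissible}), for which $H^1_Y$ is indecomposable and not thin.

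Section~\ref{sec:main} concerns arbitrary finite posets. The \emph{source deletions} of a spread $S$ are the spread modules supported on the connected components of $S\setminus\up a$, where $a$ runs through the minimal elements of $S$.

\begin{thm}[Theorem~\ref{thm:deletion}]\label{thm:A}
Let $\poset$ be a finite poset, $\cS$ a set of spread modules containing the indecomposable projectives, and $\cA$ a set of admissible spreads. Put $\X=\cS\cup\{H^1_Y\mid Y\in\cA\}$, and assume the following.
\begin{enumerate}
\item[(a)] If $M_S\in\cS$ and $S$ is not an upset, then $\cS$ contains the source deletions of $S$.
\item[(b)] If $Y\in\cA$, then $\X$ contains $M_{\up Y}$, the source deletions of $\up Y$, and $H^2_Y$.
\end{enumerate}
Then $M\mapsto[M]_\X$ is a homological invariant.
\end{thm}

Take $\cA=\emptyset$. Condition (a) is vacuous for upsets and for single-source spreads, so we recover both parts of \cite[Theorem~1.2]{BBH}. It also holds for the set of all spreads, which recovers the finiteness theorem of \cite{AENY}.

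We then decide which generalized rank invariants are homological. For a set $\cR$ of spreads, let $\rk_\cR$ list the ranks over the members of $\cR$, and let $\cH(\cR)$ be the set of their generalized hooks.

\begin{thm}[Theorem~\ref{thm:criterion}]\label{thm:B}
Let $\poset$ be a finite poset and $\cR$ a set of spreads containing the singletons. Then $\rk_\cR$ is homological if and only if it is a dim-hom invariant, if and only if $|\cH(\cR)|=|\cR|$.
\end{thm}

In Section~\ref{sec:grids} we apply these results to grids, and more generally to distributive lattices.

\begin{thm}[Theorems~\ref{thm:planar} and~\ref{thm:distributive}]\label{thm:C}
Let $\poset$ be a finite distributive lattice and $\cR$ the set of all its spreads. Then $\rk_\cR$ is homological if and only if $\poset$ is isomorphic to a sublattice of $\mathbb{Z}^2$. In that case $\cH(\cR)\cup\cS$ gives a homological invariant for every set $\cS$ of spread modules satisfying \textup{(a)}.
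\end{thm}

Thus \cite[Conjecture~7.11]{BBH} fails for every two-parameter grid to which it applies. Taking $\cS$ to be the set of all spread modules, we obtain on these grids an explicit homological invariant which is strictly finer than each of the single-source invariant, the invariant relative to all spreads, and the generalized rank invariant (Corollary~\ref{cor:finer}).

\section{Notation and terminology}\label{sec:notation}

Throughout, $K$ is an arbitrary field and $\poset$ is a finite poset. A \emph{module} is a functor from $\poset$ to finite-dimensional $K$-vector spaces, and $\mods\poset$ is the category of modules. We identify isomorphic modules. For a set $\X$ of indecomposables, $\add\X$ is the category of their finite direct sums. We write $\up X$ and $\dn X$ for the upset and the downset generated by $X\subseteq\poset$. Our reference for almost split sequences is \cite{ARS}.

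\subsection{Spread modules}

A \emph{spread} is a nonempty, connected, convex subset of $\poset$. These are the ``connected spreads'' of \cite{BBH} and the ``intervals'' of much of the literature. The minimal elements of a spread are its \emph{sources} and the maximal elements are its \emph{targets}.

For a convex set $S$, the module $M_S$ is $K$ on $S$, with identity maps, and is zero elsewhere. It is the direct sum of the modules of the connected components of $S$. Its submodules are the $M_C$ with $C$ an upset of $S$, and its quotients are the $M_C$ with $C$ a downset of $S$. If $S$ is a spread, then $\End(M_S)=K$ and $M_S$ is a \emph{spread module}. If this spread is an upset of $\poset$, then $M_S$ is an \emph{upset module}. The indecomposable projectives are the modules $P_a=M_{\up a}$.

\begin{lem}\label{lem:upset}
If a spread module $M_S$ has a nonzero morphism to an upset module $M_U$, then $S$ is an upset and $S\subseteq U$.
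\end{lem}

\begin{proof}
The image is $M_C$, where $C\neq\emptyset$ is a downset of $S$ and an upset of $U$, hence of $\poset$. Since $S$ is connected, $C=S$.
\end{proof}

\subsection{Induction from subposets}

For $Y\subseteq\poset$ we write $\Hom_Y$ for morphisms in $\mods Y$. Restriction to $Y$ has a left adjoint $L_Y:\mods Y\to\mods\poset$, the left Kan extension
\begin{equation}\label{eqn:kan}
(L_YN)(p)=\colim N|_{Y\cap\dn p}.
\end{equation}
The module $L_YN$ vanishes outside $\up Y$ and restricts to $N$ on $Y$. The functor $L_Y$ is fully faithful, so it sends distinct indecomposables to distinct indecomposables. It is right exact and sends $P_a|_Y$ to $P_a$ for $a\in Y$.

We say that a module $A$ is \emph{presented in $Y$} if it has a projective presentation involving only the $P_a$ with $a\in Y$. In that case $A\simeq L_Y(A|_Y)$.

\section{Motivation and related invariants}\label{sec:related}

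\subsection{Resolutions by spread modules}

The proof of \cite[Theorem~1.2]{BBH} rests on the absence of cycles of nonzero morphisms between distinct members of $\X$. Some hypothesis is needed, as \cite[Example~6.4]{BBH} shows. The set of all spread modules can contain such cycles. Asashiba, Escolar, Nakashima and Yoshiwaki \cite{AENY} treat it using a criterion of Iyama and Ringel \cite{iyama,ringel}, which applies when every submodule (or, dually, every quotient) of a member of $\X$ lies in $\add\X$. The resulting global dimension was bounded on families of grids in \cite{BDHS}, and Aoki \cite{aoki} gave a formula for it over every finite connected poset. For other families see \cite{miller,BOOS,BBH2,CGRST,grimpen}.

Theorem~\ref{thm:A} allows cycles, asks only for very particular quotients, and admits modules which are not spread modules. Its proof uses a Koszul complex indexed by the sources of a spread. Complexes of this kind appear in the antichain resolutions of \cite{IM}, in \cite{CGRST}, and in the resolutions of standard modules in \cite{aoki}.

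\subsection{The rank invariant and its generalizations}

For a spread $Y$ and a module $M$, the composite $\lim M|_Y\to M(p)\to\colim M|_Y$ does not depend on $p\in Y$. We denote its image by $F_Y(M)$ and put
$$\rk_Y(M)=\dim F_Y(M),\qquad \rk_\cR=(\rk_Y)_{Y\in\cR}.$$
Note that $F_Y(M)=0$ if $M$ vanishes at some point of $Y$. For spreads $Y$ and $Z$,
\begin{equation}\label{eqn:triangular}
\rk_Y(M_Z)=\begin{cases}1&\text{if }Y\subseteq Z,\\0&\text{otherwise.}\end{cases}
\end{equation}

Several of our ingredients are known. Functors like $F_Y$ were studied for quivers by Kinser \cite{kinser}. The number $\rk_Y(M)$ is the multiplicity of $M_Y$ as a summand of $M|_Y$ \cite{CL}. Almost split sequences are used to obtain formulas for such multiplicities in \cite{AGL,AL}, and Proposition~\ref{prop:resolution} below is a functorial form of that idea. Hook modules are explained and generalized through Kan extensions in \cite{ABH}. Dey, Kim and M\'emoli \cite{DKM} compute limits and colimits over a spread of $\mathbb{Z}^2$ along its boundary zigzags.

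The earlier comparisons with the invariant relative to all spreads were negative. It differs from the generalized rank invariant on the $2\times3$ grid \cite[Proposition~7.8]{BBH}, and in fact the two are incomparable \cite{EK}. Our results agree with this, because the set $\cH(\cR)$ omits some spread modules and contains some modules that are not thin.

\section{Relative homological algebra}\label{sec:relative}

The material of this section is standard. We fix a finite set $\X$ of indecomposable modules and put $\Gamma_\X=\End(\bigoplus_{A\in\X}A)^{op}$.

\subsection{Homological and dim-hom invariants}

An \emph{invariant} is a homomorphism $\Phi$ from the split Grothendieck group $K_0^{split}(\poset)$ to some $\mathbb{Z}^n$. (The surjectivity required in \cite{BBH} is obtained by passing to the image.) It is \emph{finer} than $\Psi$ if $\ker\Phi\subseteq\ker\Psi$, and \emph{equivalent} to $\Psi$ if the kernels agree. Let $\langle\Phi\rangle$ be the $\mathbb{Q}$-span of the coordinate functions of $\Phi$. By linear algebra, $\Phi$ is finer than $\Psi$ if and only if $\langle\Psi\rangle\subseteq\langle\Phi\rangle$.

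Write $h_A=\dim\Hom(A,-)$ and $h_\X=(h_A)_{A\in\X}$. Let $\E_\X$ be the class of short exact sequences which remain exact under $\Hom(A,-)$ for all $A\in\X$. The quotient of $K_0^{split}(\poset)$ by the relations coming from $\E_\X$ is $K_0(\poset,\X)$, and $[M]_\X$ is the class of $M$ in it. An \emph{$\X$-resolution} of $M$ is an exact sequence $\cdots\to R_1\to R_0\to M\to0$ with $R_i\in\add\X$ which remains exact under the same functors.

\begin{defn}[{\cite[Definition~4.12]{BBH}}]
An invariant is a \emph{dim-hom invariant relative to $\X$} if it is equivalent to $h_\X$. It is \emph{homological relative to $\X$} if $\X$ contains the indecomposable projectives, every module has a finite $\X$-resolution, and the invariant is equivalent to $M\mapsto[M]_\X$. We omit ``relative to $\X$'' when some such $\X$ exists.
\end{defn}

\begin{prop}\label{prop:gldim}
Suppose $\X$ contains the indecomposable projectives. Every module has a finite $\X$-resolution if and only if $\Gamma_\X$ has finite global dimension. In this case $M\mapsto[M]_\X$ is a homological invariant equivalent to $h_\X$. In particular, every homological invariant is a dim-hom invariant.
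\end{prop}

\begin{proof}
The consequences of finite global dimension are \cite[Theorem~1.1 and Section~4.3]{BBH}. For the converse we use Auslander's classical argument. A finite-dimensional contravariant functor on $\add\X$ is the cokernel of $\Hom(-,g)$ for some morphism $g$ in $\add\X$. The kernel of $\Hom(-,g)$ is $\Hom(-,\ker g)$, and a finite $\X$-resolution of $\ker g$ gives a finite projective resolution of this functor.
\end{proof}

The next fact is also due to Auslander; see \cite[Section~VI.4]{ARS}.

\begin{lem}\label{lem:independent}
The functions $h_A$, with $A$ indecomposable, are linearly independent over $\mathbb{Q}$.
\end{lem}

\begin{proof}
For $C$ indecomposable, let $g:B\to C$ be minimal right almost split. The value of $h_A$ on $[C]-[B]+[\ker g]$ is $\dim\coker\Hom(A,g)$. This is nonzero exactly when $A\simeq C$.
\end{proof}

\subsection{Projectivisation}

An algebra and its opposite have the same global dimension. We may therefore compute that of $\Gamma_\X$ in the category of \emph{covariant} $K$-linear functors from $\add\X$ to finite-dimensional vector spaces, which we call \emph{$\X$-functors}. The indecomposable projective $\X$-functors are the $\Hom(A,-)$ with $A\in\X$. We write $\Sigma_A$ for the simple top of $\Hom(A,-)$. It is a composition factor of an $\X$-functor $G$ if and only if $G(A)\neq0$, and it occurs exactly once if $\dim G(A)=1$.

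Let $\mathcal{D}$ be the bounded derived category of $\X$-functors. An object is \emph{perfect} if it is isomorphic to a bounded complex of projectives. The perfect objects form a thick subcategory, and $\Gamma_\X$ has finite global dimension if and only if every $\Sigma_A$ is perfect.

\begin{lem}\label{lem:oneFactor}
Let $\mathbf{C}\in\mathcal{D}$ be perfect. Suppose that $\Sigma_A$ occurs exactly once as a composition factor of the total homology of $\mathbf{C}$, and that all the other composition factors are perfect. Then $\Sigma_A$ is perfect.
\end{lem}

\begin{proof}
Pass to the Verdier quotient of $\mathcal{D}$ by the perfect objects. There, truncation triangles and composition series show that a shift of $\Sigma_A$ is isomorphic to $\mathbf{C}$, which is zero.
\end{proof}

The second test is the usual admissibility argument for exceptional sequences \cite{bondal}.

\begin{lem}\label{lem:exceptional}
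Let $G_1,\dots,G_r\in\mathcal{D}$ be perfect, with $\RHom(G_i,G_i)=K$ for all $i$ and $\RHom(G_j,G_i)=0$ for $j>i$. If the thick subcategory they generate contains the projectives, then $\Gamma_\X$ has finite global dimension.
\end{lem}

\begin{proof}
Given $N_r\in\mathcal{D}$, define $N_{i-1}$ to be the cone of the evaluation map $\RHom(G_i,N_i)\otimes_KG_i\to N_i$, for $i=r,\dots,1$. The domain of this map is perfect, because $\RHom(G_i,N_i)$ has finite-dimensional total homology. By descending induction, $\RHom(G_j,N_{i-1})=0$ for all $j\geq i$. Hence $\RHom(Q,N_0)=0$ for every projective $Q$, and $N_0=0$. It follows that $N_1,\dots,N_r$ are perfect.
\end{proof}

\section{Generalized hook modules}\label{sec:hooks}

\subsection{Resolving the rank functors}

Let $Y$ be a spread. In the category $\mods Y$, let $f_Y:M_Y\to E_Y$ be the minimal left almost split morphism, and let $W_Y$ be its cokernel. There are two cases.
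\begin{itemize}
\item If $Y$ has a single target $z$, then $M_Y$ is injective in $\mods Y$. Here $f_Y$ is the quotient map onto $E_Y=M_{Y\setminus\{z\}}$, and $W_Y=0$.
\item Otherwise $M_Y$ is not injective, and $0\to M_Y\to E_Y\to W_Y\to0$ is an almost split sequence. In particular $W_Y=\tau^{-1}M_Y$ is indecomposable.
\end{itemize}
No indecomposable summand of $E_Y$ is isomorphic to $M_Y$ or $W_Y$, since an irreducible morphism is a proper monomorphism or a proper epimorphism.

\begin{defn}
Put $H^0_Y=L_YM_Y$, $H^1_Y=L_YE_Y$ and $H^2_Y=L_YW_Y$. The indecomposable summands of these modules are the \emph{generalized hooks} of $Y$, and they form the set $\cH(Y)$. For a set $\cR$ of spreads, $\cH(\cR)=\bigcup_{Y\in\cR}\cH(Y)$.
\end{defn}

\begin{ex}\label{ex:hooks}
We have $\cH(\{a\})=\{P_a\}$. For $a<b$ we have $\cH([a,b])=\{P_a,P_a/P_b\}$. These are the hook modules of \cite{BOO}.
\end{ex}

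\begin{prop}\label{prop:resolution}
For every spread $Y$ there is an exact sequence of functors on $\mods\poset$
\begin{equation}\label{eqn:resolution}
0\to\Hom(H^2_Y,-)\to\Hom(H^1_Y,-)\to\Hom(H^0_Y,-)\to F_Y\to0.
\end{equation}
Moreover, $F_Y(M)=0$ unless $M_Y$ is a summand of $M|_Y$.
\end{prop}

\begin{proof}
Let $N=M|_Y$. By adjunction, the first three terms evaluated at $M$ form the exact sequence
$$0\to\Hom_Y(W_Y,N)\to\Hom_Y(E_Y,N)\to\Hom_Y(M_Y,N).$$
As $f_Y$ is left almost split, the image of the last map consists of the morphisms which are not sections.

Now $\Hom_Y(M_Y,N)=\lim N$, and $\Hom_Y(N,M_Y)$ is the dual space of $\colim N$. An element $s$ of the limit therefore maps to zero in the colimit if and only if $t\circ s=0$ for all $t:N\to M_Y$. Since $\End(M_Y)=K$, this says exactly that $s$ is not a section. Both claims follow.
\end{proof}

\begin{coro}\label{cor:comparison}
Let $\X$ be a finite set of indecomposables and $\cR$ a set of spreads. Then $h_\X$ is finer than $\rk_\cR$ if and only if $\cH(\cR)\subseteq\X$.
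\end{coro}

\begin{proof}
By \eqref{eqn:resolution} we have
\begin{equation}\label{eqn:rank}
\rk_Y=h_{H^0_Y}-h_{H^1_Y}+h_{H^2_Y}.
\end{equation}
The modules $H^1_Y$ and $H^0_Y\oplus H^2_Y$ have no summand in common. So $\rk_Y$ is a combination of the $h_A$ with $A\in\cH(Y)$ in which every coefficient is nonzero. Now apply Lemma~\ref{lem:independent}.
\end{proof}

\begin{lem}\label{lem:split}
If $D$ is a proper downset of $Y$, then $0\to M_Y\to E_Y\to W_Y\to0$ restricts to a split exact sequence on $D$.
\end{lem}

\begin{proof}
If $Y$ has one target, then $D$ omits it and $f_Y|_D$ is an isomorphism. Otherwise the sequence is exact. The quotient map $M_Y\to M_D$ is not a section, so it factors through $f_Y$. Restricting to $D$ gives a left inverse of $f_Y|_D$.
\end{proof}

\subsection{Admissible spreads}

\begin{defn}\label{def:admissible}
A spread $Y$ is \emph{admissible} if it has at least two targets, $H^0_Y\simeq M_{\up Y}$, and $\Hom_Y(M_Y,W_Y)=0$.
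\end{defn}

We will see in Lemma~\ref{lem:nonribbon} that, in a two-parameter grid, a spread with at least two targets is admissible unless it is a zigzag.

\begin{lem}\label{lem:admissible}
Let $Y$ be admissible. Then $H^1_Y$ is indecomposable and not thin. The space $\Hom(M_{\up Y},H^1_Y)$ is spanned by $L_Yf_Y$, which is nonzero at every point of $Y$.
\end{lem}

\begin{proof}
Applying $\Hom_Y(M_Y,-)$ to the almost split sequence gives $\Hom_Y(M_Y,E_Y)=Kf_Y$. This proves the last claim, as $f_Y$ is injective. By minimality, $f_Y$ has a nonzero component in each indecomposable summand of $E_Y$, so there is only one summand. Finally, $\dim E_Y(p)\geq2$ wherever $W_Y(p)\neq0$.
\end{proof}

\section{Homological invariants over finite posets}\label{sec:main}

\subsection{Sets closed under source deletion}

\begin{defn}
The \emph{source deletions} of a spread $S$ are the indecomposable summands of the modules $M_{S\setminus\up a}=\coker(P_a\to M_S)$, where $a$ is a source of $S$.
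\end{defn}

\begin{thm}[Theorem~\ref{thm:A}]\label{thm:deletion}
Let $\cS$ be a set of spread modules containing the indecomposable projectives, and $\cA$ a set of admissible spreads. Put $\X=\cS\cup\{H^1_Y\mid Y\in\cA\}$, and assume the following.
\begin{enumerate}
\item[(a)] If $M_S\in\cS$ and $S$ is not an upset, then $\cS$ contains the source deletions of $S$.
\item[(b)] If $Y\in\cA$, then $\X$ contains $M_{\up Y}$, the source deletions of $\up Y$, and $H^2_Y$.
\end{enumerate}
Then $\Gamma_\X$ has finite global dimension. Hence $M\mapsto[M]_\X$ is a homological invariant equivalent to $h_\X$.
\end{thm}

\begin{proof}
We order $\X$ and construct perfect complexes to which Lemma~\ref{lem:oneFactor} applies inductively. By Lemma~\ref{lem:admissible}, the spread modules in $\X$ are exactly the members of $\cS$.

\smallskip
\emph{Step 1: a partial order.} For $N\in\X$ put $U(N)=\up\supp N$. The space $\Hom(M_{U(N)},N)$ is spanned by one morphism $e_N$, which is nonzero at every source of $U(N)$. For $N=H^1_Y$ this is Lemma~\ref{lem:admissible}. For $N=M_S$, any morphism $M_{\up S}\to M_S$ is a single scalar on $S$ and zero elsewhere, and we let $e_N$ be the quotient map.

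Write $A\preceq N$ if either $U(A)\subsetneq U(N)$, or $U(A)=U(N)$ and $e_N$ factors through $e_A$. This relation is reflexive and transitive. Suppose that $e_N=ge_A$ and $e_A=g'e_N$. Then $g'ge_A=e_A\neq0$, so $g'g$ is not nilpotent. Since $A$ and $N$ are indecomposable, $g'g$ is invertible and $A\simeq N$. Thus $\preceq$ is a partial order.

\smallskip
\emph{Step 2: Koszul complexes.} Let $S$ be a spread such that $\cS$ contains $M_S$ and the source deletions of $S$. We claim that $M_{S\setminus\up I}\in\add\cS$ for every set $I$ of sources of $S$. This is given for $|I|\leq1$. Suppose it holds for some $I\neq\emptyset$, and let $a\notin I$ be a source. The set $\up a$ meets only one component $T$ of $S\setminus\up I$, and $a$ is a source of $T$. As $T$ is a proper downset of the connected set $S$, it is not an upset. So (a) applies to $T$ and gives the claim for $I\cup\{a\}$.

For any module $N$ we identify
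$$\Hom(M_{S\setminus\up I},N)=\{\varphi:M_S\to N\mid\varphi_a=0\text{ for all }a\in I\}=:V_I(N).$$
Order the sources of $S$. Let $\mathbf{K}_S$ be the complex with $\bigoplus_{|I|=i}V_I$ in homological degree $i$, whose differential is the alternating sum of the inclusions $V_I\subseteq V_{I\setminus\{a\}}$. It is a bounded complex of projective $\X$-functors with the following properties.
\begin{enumerate}
\item[(K1)] If $N(a)=0$ for some source $a$ of $S$, then $\mathbf{K}_S(N)$ is acyclic. Indeed, $V_{I\cup\{a\}}(N)=V_I(N)$ for all $I$, so $\mathbf{K}_S(N)$ is the cone of an isomorphism.
\item[(K2)] If every nonzero morphism $M_S\to N$ is nonzero at every source of $S$, then $\mathbf{K}_S(N)$ is $\Hom(M_S,N)$, concentrated in degree $0$.
\end{enumerate}

\smallskip
\emph{Step 3: the complexes $\mathbf{C}_A$.} Let $A\in\X$ be a module which is not an upset module. If $A=M_S$, put $\mathbf{C}_A=\mathbf{K}_S$, which is defined by (a).

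If $A=H^1_Y$ with $Y\in\cA$, put $U=\up Y$. By (b), the complex $\mathbf{K}_U$ is defined and \eqref{eqn:resolution} is a projective resolution of the $\X$-functor $F_Y$. The spreads $U$ and $Y$ have the same sources, and $\lim N|_Y\to\colim N|_Y$ factors through $N(a)$ for each source $a$. So the surjection $\Hom(M_U,-)\to F_Y$ vanishes on each $V_{\{a\}}$ and defines a chain map $\mathbf{K}_U\to F_Y$. Let $\mathbf{C}_A$ be its cone.

In both cases $\mathbf{C}_A$ is perfect. We evaluate it at $N\in\X$ in three situations.

(i) \emph{Suppose $U(A)\not\subseteq U(N)$.} Then $N(a)=0$ for some source $a$ of $U(A)$. By (K1), together with $F_Y(N)=0$ in the case $A=H^1_Y$, the complex $\mathbf{C}_A(N)$ is acyclic.

(ii) \emph{Suppose $U(A)=U(N)$.} We claim that the total homology of $\mathbf{C}_A(N)$ is $K$ if $e_N$ factors through $e_A$, and is zero otherwise. If $A=M_S$, composition with the epimorphism $e_A$ embeds $\Hom(A,N)$ in $Ke_N$, and the claim follows from (K2). If $A=H^1_Y$, then $\mathbf{K}_U(N)=Ke_N$ by (K2). The homology of the cone is then the kernel of the surjection $Ke_N\to F_Y(N)$. By \eqref{eqn:resolution}, this kernel consists of the morphisms which factor through $e_A=L_Yf_Y$.

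(iii) \emph{Suppose $N$ is an upset module.} We claim that $\mathbf{C}_A(N)$ is acyclic. If $A=M_S$, then $\Hom(M_S,N)=0$ by Lemma~\ref{lem:upset}, so $\mathbf{C}_A(N)=0$. If $A=H^1_Y$, we may assume $U\subseteq U(N)$ by (i). Then $\Hom(M_U,N)$ is spanned by the inclusion and maps isomorphically onto $F_Y(N)=K$. The claim follows from (K2).

\smallskip
\emph{Step 4: induction.} By Step 3, the total homology of $\mathbf{C}_A$ contains $\Sigma_A$ exactly once. Each of its other composition factors is some $\Sigma_N$, where $N\succ A$ and $N$ is not an upset module. By Lemma~\ref{lem:oneFactor} and descending induction on $\preceq$, the functor $\Sigma_A$ is perfect whenever $A$ is not an upset module.

Finally, let $A=M_U\in\X$ be an upset module. The projective $\Hom(A,-)$ contains $\Sigma_A$ exactly once. By Lemma~\ref{lem:upset}, each of its other composition factors either has already been treated or belongs to an upset strictly containing $U$. Descending induction on $U$ shows that $\Sigma_A$ is perfect. Hence $\Gamma_\X$ has finite global dimension, and Proposition~\ref{prop:gldim} applies.
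\end{proof}

Few modules have to be added to a given set in order to meet condition (a). The case $k=1$ of the following corollary is \cite[Theorem~1.2(1)]{BBH}.

\begin{coro}\label{cor:closure}
Let $\cS_0$ consist of the indecomposable projectives, any further upset modules, and $n$ spread modules with at most $k$ sources each. Then adding at most $(2^k-2)n$ spread modules to $\cS_0$ produces a set which gives a homological invariant.
\end{coro}

\begin{proof}
For each of the $n$ spreads $S$, add the components of all the sets $S\setminus\up I$, where $I$ is a set of sources of $S$. The result satisfies (a). A component with set of sources $J$ consists of the points of $S$ lying above no source of $S$ outside $J$, so it is determined by $J$. A component other than $S$ has $J$ nonempty and proper.
\end{proof}

\subsection{Homological rank invariants}

The main point of the next proof is that the rank functors $F_Y$ form an exceptional sequence.

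\begin{thm}[Theorem~\ref{thm:B}]\label{thm:criterion}
Let $\cR$ be a set of spreads containing the singletons. The following are equivalent.
\begin{enumerate}
\item $\rk_\cR$ is a homological invariant.
\item $\rk_\cR$ is a dim-hom invariant.
\item $|\cH(\cR)|=|\cR|$.
\end{enumerate}
In this case \textup{(1)} and \textup{(2)} hold relative to $\cH(\cR)$, and relative to no other set.
\end{thm}

\begin{proof}
Put $\X=\cH(\cR)$. By \eqref{eqn:triangular} the $\rk_Y$ are linearly independent. So $\langle\rk_\cR\rangle$ is a subspace of dimension $|\cR|$ in the space $\langle h_\X\rangle$ of dimension $|\X|$. If $\langle\rk_\cR\rangle=\langle h_{\X'}\rangle$ for some $\X'$, then $\X\subseteq\X'$ by Corollary~\ref{cor:comparison}, and $|\X'|=|\cR|\leq|\X|$ forces $\X'=\X$. This proves the equivalence of (2) and (3), and the uniqueness. By Proposition~\ref{prop:gldim}, (1) implies (2).

Now assume (2) and (3), so that $\langle\rk_\cR\rangle=\langle h_\X\rangle$. The set $\X$ contains the indecomposable projectives by Example~\ref{ex:hooks}. By Proposition~\ref{prop:gldim}, it suffices to apply Lemma~\ref{lem:exceptional} to the $\X$-functors $F_Y$ with $Y\in\cR$. These are perfect by \eqref{eqn:resolution}.

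\smallskip
\emph{Step 1: for $Y\in\cR$ and $A\in\cH(Y)$ there are integers $c_Z$ with}
\begin{equation}\label{eqn:local}
h_A=\sum_{Z\in\cR,\ Z\subseteq Y}c_Z\rk_Z.
\end{equation}
Write $h_A=\sum_{Z\in\cR}c_Z\rk_Z$ with $c_Z\in\mathbb{Q}$. The $c_Z$ are integers because the matrix \eqref{eqn:triangular}, indexed by $\cR\times\cR$, is unitriangular. Given $M$, let $M'$ be the extension by zero of $M|_Y$, which is a module since $Y$ is convex. As $A$ is in the image of $L_Y$, we have $h_A(M)=h_A(M')$. Also $\rk_Z(M')$ equals $\rk_Z(M)$ if $Z\subseteq Y$ and is zero otherwise. This gives \eqref{eqn:local}.

\smallskip
\emph{Step 2: $W_Y\not\simeq M_Y$ for $Y\in\cR$.} Suppose that there is an almost split sequence $0\to M_Y\to E_Y\to M_Y\to0$ in $\mods Y$. Extend it by zero and put $\rho=2[M_Y]-[E_Y]\in K_0^{split}(\poset)$.

By convexity, a spread $Z\subsetneq Y$ omits a target $b$ or a source $a$ of $Y$. The sequence splits on $Y\setminus\{b\}$ by Lemma~\ref{lem:split}. It splits on $Y\setminus\{a\}$ because the inclusion $M_{Y\setminus\{a\}}\to M_Y$ is not a retraction and therefore lifts to $E_Y$. Hence $\rk_Z(\rho)=0$. Moreover $\rk_Y(\rho)=2$, since $M_Y$ is not a summand of $E_Y$. By \eqref{eqn:local}, $h_{H^0_Y}(\rho)$ is even.

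On the other hand, the sequence does not split and $\End(M_Y)=K$, so $\Hom_Y(M_Y,E_Y)=Kf_Y$. Thus $h_{H^0_Y}(\rho)=2-1=1$, a contradiction.

\smallskip
\emph{Step 3: generation.} List $\cR$ as $Y_1,\dots,Y_r$ in order of nondecreasing cardinality, and put $\cR_i=\{Y_1,\dots,Y_i\}$. By \eqref{eqn:rank} and \eqref{eqn:local} we have $\langle\rk_{\cR_i}\rangle=\langle h_{\cH(\cR_i)}\rangle$, so $|\cH(\cR_i)|=i$. Hence exactly one module $A_i\in\cH(Y_i)$ lies outside $\cH(\cR_{i-1})$. By Step 2, it is a summand of only one of $H^0_{Y_i}$, $H^1_{Y_i}$ and $H^2_{Y_i}$.

Let $\mathcal{T}$ be the thick subcategory generated by the $F_Y$, and suppose it contains $\Hom(A_j,-)$ for all $j<i$. Then it contains $F_{Y_i}$ and two of the three terms of its resolution \eqref{eqn:resolution}. So it contains the third term and its summand $\Hom(A_i,-)$. By induction, $\mathcal{T}$ contains all projectives.

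\smallskip
\emph{Step 4: orthogonality.} Let $Y,Z\in\cR$. By \eqref{eqn:resolution} and Yoneda's lemma, $\RHom(F_Y,F_Z)$ is the complex
$$F_Z(H^0_Y)\to F_Z(H^1_Y)\to F_Z(H^2_Y).$$
If $Z=Y$, this is $K\to0\to0$, by Step 2 and Proposition~\ref{prop:resolution}. If $Z\not\subseteq\up Y$, all its terms vanish. If $Y\not\subseteq\dn Z$, then $D=Y\cap\dn Z$ is a proper downset of $Y$. By \eqref{eqn:kan}, $F_Z(L_YN)$ is an additive functor of $N|_D$, so the complex is acyclic by Lemma~\ref{lem:split}.

Thus $\RHom(F_Y,F_Z)\neq0$ implies $\up Z\subseteq\up Y$ and $\dn Y\subseteq\dn Z$. These inclusions define a partial order $Y\leq Z$ on $\cR$, because $Y=\up Y\cap\dn Y$. Numbered along a linear extension of this order, the $F_Y$ satisfy the hypotheses of Lemma~\ref{lem:exceptional}.
\end{proof}

\section{Examples and comparison to the generalized rank invariant}\label{sec:grids}

In Sections~\ref{sec:ribbons} and~\ref{sec:two}, $\poset$ is a finite sublattice of $\mathbb{Z}^2$, for example a two-parameter grid. We write $p=(x(p),y(p))$, and $p\ll q$ means that $x(p)<x(q)$ and $y(p)<y(q)$.

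\subsection{Generalized hooks in two parameters}\label{sec:ribbons}

\begin{defn}
A \emph{ribbon} is a spread containing no pair $p\ll q$.
\end{defn}

The function $x-y$ is injective on a ribbon $Z$. If we list $Z$ by increasing $x-y$, then $x$ weakly increases and $y$ weakly decreases. Two comparable points share a coordinate, and all points listed between them lie between them in $\poset$. So the Hasse diagram of $Z$ is a path. By Gabriel's theorem, the indecomposables of $\mods Z$ are the $M_{Z'}$ with $Z'\subseteq Z$ a spread. Each such $Z'$ is again a ribbon.

Let $a_1,\dots,a_k$ be an antichain, listed by increasing $x$. The $a_i$ lying below any given point have consecutive indices. Checking pointwise, we get an exact sequence
\begin{equation}\label{eqn:presentation}
\bigoplus_{i=1}^{k-1}P_{a_i\vee a_{i+1}}\longrightarrow\bigoplus_{i=1}^kP_{a_i}\longrightarrow M_{\up\{a_1,\dots,a_k\}}\longrightarrow0,
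\end{equation}
in which the $i$-th relation identifies the $i$-th and $(i+1)$-st generators.

Now let the $a_i$ be the sources of a spread $Y$. Since $Y$ is connected, for each $i<k$ some point of $Y$ lies above both $a_i$ and $a_{i+1}$. Hence $a_i\vee a_{i+1}\in Y$. The points of $\poset$ on the staircase path $a_1,\,a_1\vee a_2,\,a_2,\dots,a_k$ therefore form a ribbon $\partial^-Y\subseteq Y$. Dually, let $b_0,\dots,b_l$ be the targets of $Y$, listed by increasing $x$, and put $m_i=b_{i-1}\wedge b_i$. The staircase $b_0,m_1,b_1,\dots,m_l,b_l$ gives a ribbon $\partial^+Y\subseteq Y$. These are the boundary zigzags of \cite{DKM}.

\begin{lem}\label{lem:ends}
Let $Y$ be a spread.
\begin{enumerate}
\item $H^0_Y=M_{\up Y}$, and this module is presented in $\partial^-Y$.
\item Suppose $l\geq1$. Put $V=\up\{m_1,\dots,m_l\}$ and $T=\partial^+Y\setminus\{b_0,b_l\}$. Then $W_Y=M_T$ and $H^2_Y=M_{V\setminus\up\{b_0,b_l\}}$, and the latter is presented in $\partial^+Y$.
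\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eqn:presentation}.

For (2), write $I_p=M_{Y\cap\dn p}$ for the indecomposable injectives of $\mods Y$. The dual of \eqref{eqn:presentation}, restricted to $Y$, is an injective copresentation
$$0\to M_Y\to\bigoplus_{i=0}^lI_{b_i}\to\bigoplus_{i=1}^lI_{m_i}.$$
It is minimal. Indeed, the first map is an isomorphism on socles. The $m_i$ form an antichain, so the last module is one-dimensional at each $m_i$, and the last map is nonzero there. Hence its image contains the socle.

We apply the inverse Nakayama functor and then $L_Y$. This presents $H^2_Y$ by generators $g_i$ at $m_i$, with the relations
$$g_1=0\text{ at }b_0,\qquad g_i=g_{i+1}\text{ at }b_i\quad(0<i<l),\qquad g_l=0\text{ at }b_l.$$
Since $b_i=m_i\vee m_{i+1}$ for $0<i<l$, the middle relations present $M_V$ by \eqref{eqn:presentation}. The outer two remove $\up b_0$ and $\up b_l$. The only targets above $m_i$ are $b_{i-1}$ and $b_i$, so $V\cap Y=\partial^+Y$. Restricting to $Y$ now gives $W_Y=M_T$.
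\end{proof}

\begin{lem}\label{lem:nonribbon}
Let $Y$ be a spread which is not a ribbon. Then $H^1_Y$ is indecomposable. More precisely:
\begin{enumerate}
\item If $Y$ has a single target $z$, then $H^1_Y$ is the spread module $M_{\up Y\setminus\up z}$.
\item Otherwise $Y$ is admissible, and $H^1_Y$ is the quotient of $M_{\up Y}\oplus M_V$ by the submodule generated by the vector $(0,1)$ at $b_0$ and the vector $(1,1)$ at $b_l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $p\in Y$ with $p\ll z$. For each $q\in Y\setminus\{z\}$ we have $p\vee q<z$, so $p\vee q\in Y\setminus\{z\}$. Thus $Y\setminus\{z\}$ is connected, and $E_Y$ and $H^1_Y$ are indecomposable. As $L_Y$ is right exact, $H^1_Y=\coker(P_z\to M_{\up Y})$.

(2) The set $T$ is connected because $W_Y=M_T$ is indecomposable. The image of a nonzero morphism $M_Y\to M_T$ is supported on a downset of $Y$ which is also an upset of $T$, hence on all of $T$. To prove that $Y$ is admissible, it therefore suffices to show that $T$ is not a downset of $Y$.

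Choose $p\in Y$ and $i$ with $p\ll b_i$. Then $p\notin\partial^+Y$, since $\partial^+Y$ is a ribbon containing $b_i$. If $0<i<l$, then $p$ lies below $b_i\in T$. If $i=0$, then $y(p\vee m_1)<y(b_0)$, so $m_1\leq p\vee m_1<b_0$ and $p$ lies below $p\vee m_1\in T$. The case $i=l$ is symmetric. So $Y$ is admissible, and $H^1_Y$ is indecomposable by Lemma~\ref{lem:admissible}.

Let $H$ be the quotient in the statement. It is presented in $Y$, and there is an exact sequence $0\to M_Y\to H|_Y\to M_T\to0$. A splitting would send $1$ to $(\lambda,1)$ at every point of $T$, for a single scalar $\lambda$. Naturality at $b_0$ forces $\lambda=0$, and naturality at $b_l$ forces $\lambda=1$. So the sequence does not split. By the Auslander--Reiten formula, $\dim\Ext^1_Y(\tau^{-1}M_Y,M_Y)\leq\dim\End(M_Y)=1$. Hence $H|_Y\simeq E_Y$ and $H\simeq H^1_Y$.
\end{proof}

\subsection{The generalized rank invariant in two parameters}\label{sec:two}

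The next theorem applies to the set of all spreads. It also applies to smaller sets, such as the spreads of cardinality at most a given bound.

\begin{thm}\label{thm:planar}
Let $\poset$ be a finite sublattice of $\mathbb{Z}^2$. Let $\cR$ be a set of spreads which contains the singletons and every ribbon lying in one of its members. Put
$$\cZ=\{L_ZM_{Z'}\mid Z\in\cR\text{ a ribbon},\ Z'\subseteq Z\text{ a spread}\}.$$
\begin{enumerate}
\item The invariant $\rk_\cR$ is homological relative to
$$\cH(\cR)=\cZ\cup\{H^1_Y\mid Y\in\cR\text{ not a ribbon}\}.$$
\item Let $\cS$ be any set of spread modules satisfying condition \textup{(a)} of Theorem~\ref{thm:deletion}. Then the invariant $(\rk_\cR,h_\cS)$ is homological relative to $\cH(\cR)\cup\cS$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\X$ be the set on the right-hand side. It consists of indecomposables, by Lemma~\ref{lem:nonribbon}. For every $Y\in\cR$, Lemma~\ref{lem:ends} shows that $H^0_Y$ and $H^2_Y$ lie in $\cZ\cup\{0\}$. If $Y$ is a ribbon, then also $H^1_Y\in\add\cZ$. Hence $\cH(\cR)\subseteq\X$, and so $\langle\rk_\cR\rangle\subseteq\langle h_\X\rangle$.

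For the reverse inclusion, let $Z\in\cR$ be a ribbon and $M$ a module. Then $M|_Z$ is a direct sum of spread modules. By \eqref{eqn:triangular}, their multiplicities are fixed linear combinations of the numbers $\rk_{Z''}(M)$, where $Z''\subseteq Z$ runs through spreads, all of which lie in $\cR$. The same is then true of
$$\dim\Hom(L_ZM_{Z'},M)=\dim\Hom_Z(M_{Z'},M|_Z).$$
So $h_A\in\langle\rk_\cR\rangle$ for all $A\in\cZ$. By \eqref{eqn:rank}, it follows that
$$h_{H^1_Y}=h_{H^0_Y}+h_{H^2_Y}-\rk_Y\in\langle\rk_\cR\rangle\qquad\text{for all }Y\in\cR.$$
Thus $\rk_\cR$ is a dim-hom invariant relative to $\X$. By Theorem~\ref{thm:criterion}, it is homological and $\X=\cH(\cR)$.

(2) We first show that $\cZ$ consists of spread modules and contains their source deletions. Let $A=L_ZM_{Z'}\in\cZ$. The module $M_{\up Z'}$ is presented in $Z'\subseteq Z$, and $M_{Z'}$ is a quotient of its restriction to $Z$. So $A$ is an indecomposable quotient of $M_{\up Z'}$, hence a spread module. Its support lies between $Z'$ and $\up Z'$, so its sources are those of $Z'$. For such a source $a$, right exactness gives
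$$\coker(P_a\to A)=L_ZM_{Z'\setminus\up a}\in\add\cZ.$$

Next, suppose $Y\in\cR$ is not a ribbon and has a single target $z$. The sources of $\up Y\setminus\up z$ are those of $Y$, and they lie below $z$. So $\up Y\setminus\up z$ has the same source deletions as $\up Y$. These lie in $\cZ$ because $M_{\up Y}\in\cZ$.

The spread modules in $\cH(\cR)\cup\cS$ therefore satisfy (a). By Lemma~\ref{lem:nonribbon}, the remaining members are modules $H^1_Y$ with $Y\in\cR$ admissible. Condition (b) holds for them because $M_{\up Y},H^2_Y\in\cZ$. By Theorem~\ref{thm:deletion}, the set $\cH(\cR)\cup\cS$ gives a homological invariant equivalent to $(h_{\cH(\cR)},h_\cS)$. By (1), this is equivalent to $(\rk_\cR,h_\cS)$.
\end{proof}

We obtain an analogue, for the generalized rank invariant, of the rank-exact structure of \cite{BOO}.

\begin{coro}
In the setting of Theorem~\ref{thm:planar}, the short exact sequences on which $\rk_\cR$ is additive form the exact structure $\E_{\cH(\cR)}$. Every module has a finite resolution by direct sums of generalized hooks in this exact structure.
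\end{coro}

\begin{proof}
The left exact functor $\Hom(A,-)$ is exact on a short exact sequence if and only if $h_A$ is additive on it. Now use Theorem~\ref{thm:planar}(1).
\end{proof}

\begin{coro}\label{cor:finer}
Let $\poset$ be the $m\times n$ grid with $m\geq2$ and $n\geq3$. Let $\cR$ be the set of all spreads and $\cS$ the set of all spread modules. The homological invariant relative to $\cH(\cR)\cup\cS$ is the coarsest invariant refining both $\rk_\cR$ and $[-]_\cS$. It is strictly finer than each of them, and hence than the single-source invariant of \cite{BBH}.
\end{coro}

\begin{proof}
The first claim is Theorem~\ref{thm:planar}(2), since $[-]_\cS$ is equivalent to $h_\cS$. A $2\times3$ block with its top element removed has two targets and is not a ribbon. So $\cH(\cR)\not\subseteq\cS$ by Lemmas~\ref{lem:nonribbon} and~\ref{lem:admissible}. Since $|\cH(\cR)|=|\cR|=|\cS|$, we also have $\cS\not\subseteq\cH(\cR)$. Now apply Lemma~\ref{lem:independent}.
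\end{proof}

It is reported in \cite[Section~7.3]{BBH}, on the basis of a brute-force calculation, that the generalized rank invariant of the $2\times3$ grid is not a dim-hom invariant. This conflicts with Theorem~\ref{thm:planar}, so we work out that case and check it in a second way.

\begin{ex}
Label the grid as follows, with the order increasing upwards and to the right:
$$\begin{matrix}t&b&z\\a&m&c\end{matrix}$$
There are $27$ spreads. The only one which has two targets and is not a ribbon is $Y=\{a,t,m,b,c\}$. The module $G=H^1_Y$ has dimension vector $\left[\begin{smallmatrix}1&1&0\\1&2&1\end{smallmatrix}\right]$, and \eqref{eqn:rank} reads
$$\rk_Y=h_{P_a}-h_G+h_{M_{\{m\}}}.$$
Thus $\cH(\cR)$ consists of $G$ and $26$ spread modules. The missing one is $X=M_{\{a,t,m\}}$, since the proof of \cite[Proposition~7.8]{BBH} shows that $\rk_\cR$ does not determine $h_X$.

For the second check, recall that this grid has exactly two indecomposables which are not spread modules \cite{EH}, namely $G$ and its dual. So $\ker\rk_\cR$ has rank two. It is spanned by the relation found in the proof of \cite[Proposition~7.8]{BBH} and by its dual. That relation is the alternating sum of the terms of a non-split exact sequence
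$$0\to G\to M_{\{a,t,m,b\}}\oplus M_{\{a,t,m,c\}}\oplus M_{\{m\}}\to X\to0.$$
The presentation $P_b\oplus P_c\to P_a\to X\to0$ gives $\tau X=G$. As $\End(X)=K$, the sequence is almost split, and so is its dual. By the proof of Lemma~\ref{lem:independent}, each of the two relations is annihilated by all but one of the $29$ functions $h_A$. Hence $\ker\rk_\cR$ is the common kernel of $27$ of these functions, as claimed.
\end{ex}

\subsection{Three or more parameters}

We finish by showing that the restriction to two parameters is necessary.

\begin{thm}\label{thm:distributive}
Let $\poset$ be a finite distributive lattice and $\cR$ the set of all spreads. The following are equivalent.
\begin{enumerate}
\item $\rk_\cR$ is a homological invariant.
\item $\rk_\cR$ is a dim-hom invariant.
\item No interval $[p,q]$ of $\poset$ is isomorphic to $\{0,1\}^3$.
\item $\poset$ is isomorphic to a sublattice of $\mathbb{Z}^2$.
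\end{enumerate}
In particular, on a product of $n$ finite chains with at least two elements each, $\rk_\cR$ is homological if and only if $n\leq2$.
\end{thm}

\begin{proof}
Theorems~\ref{thm:planar} and~\ref{thm:criterion} give $(4)\Rightarrow(1)\Rightarrow(2)$.

$(2)\Rightarrow(3)$. Suppose there is such an interval. Removing its endpoints leaves a spread $Y$ whose Hasse diagram is a hexagon with alternating orientation. For $g\in GL_2(K)$, let $N_g$ be $K^2$ on $Y$ and zero elsewhere, with $g$ on one fixed edge of the hexagon and the identity on the other five.

If $Z\not\subseteq Y$, then $\rk_Z(N_g)=0$. If $Z\subsetneq Y$, then $N_g|_Z\simeq M_Z^2$ and $\rk_Z(N_g)=2$. Over $Y$ itself, the map from the limit to the colimit is the natural map $\ker(g-1)\to\coker(g-1)$. Take
$$g=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad g'=\begin{bmatrix}0&-1\\1&1\end{bmatrix}.$$
The kernel of $g-1$ is a line equal to its image, and $\det(g'-1)=1$. Thus $\rk_\cR(N_g)=\rk_\cR(N_{g'})$. However, $h_{H^0_Y}$ is the dimension of the limit over $Y$, so it takes the values $1$ and $0$ on these two modules. Hence $\rk_\cR$ is not equivalent to $h_{\cH(\cR)}$, and by Theorem~\ref{thm:criterion} it is not a dim-hom invariant.

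$(3)\Rightarrow(4)$. By Birkhoff's theorem, $\poset$ is the lattice of downsets of a finite poset $J$. An antichain $B\subseteq J$ of size three would give an interval $[\dn B\setminus B,\dn B]\simeq\{0,1\}^3$. By Dilworth's theorem, $J$ is therefore the disjoint union of two chains $J_1$ and $J_2$, possibly empty. The map $D\mapsto(|D\cap J_1|,|D\cap J_2|)$ is then a lattice embedding into $\mathbb{Z}^2$.
\end{proof}

\begin{rem}
We do not claim that the hypotheses of Theorem~\ref{thm:deletion} are necessary, and we have not determined the maximal length of a minimal resolution by generalized hooks. For posets other than distributive lattices, Theorem~\ref{thm:criterion} decides whether $\rk_\cR$ is homological by a finite count, but we have no order-theoretic description of the posets for which it is.
\end{rem}

\end{document}
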